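\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The intermediate factor theorem via Birkhoff averages]{The Nevo-Zimmer intermediate factor theorem via Birkhoff averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group of higher rank over a local field, $P$ a minimal parabolic subgroup and $X$ an irreducible probability measure preserving $G$-space. By a theorem of Nevo and Zimmer, extended to all local fields by Levit, every $G$-space between $X\times G/P$ and $X$ has the form $X\times G/Q$.

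We give a short, self-contained proof. Its main step is to compute the Birkhoff averages of a convolved function on $X\times G/P$ along a singular element of a split torus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a local field of any characteristic and $\GG$ is a connected semisimple $k$-group with $\rank_k(\GG)\ge 2$. We fix a minimal parabolic $k$-subgroup $\PP$ and write $G=\GG_k$ and $P=\PP_k$.

\subsection{The intermediate factor theorem}

The purpose of this note is to give a short proof of the following result.\footnote{The terminology for measurable actions is fixed in Subsection \ref{sub:actions}.}

\begin{thm}\label{thm:ift}
Let $X$ be an irreducible $G$-space with a finite invariant measure, and let
\[
X\times G/P\longrightarrow Y\longrightarrow X
\]
be $G$-maps that compose to the projection on $X$. Then there are a parabolic $k$-subgroup $\QQ\supset\PP$ and an isomorphism of $G$-spaces
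\[
Y\cong X\times G/\QQ_k
\]
which turns both maps into the natural projections.
\end{thm}

This is Theorem 1.1 of Levit's paper \cite{Levit}. It is stated there for $Y$ ergodic and for $\GG$ simply-connected without anisotropic factors, and we will not need these assumptions. The variant for subgroups between $\GG_k^+$ and $\GG_k$ is proved in Section \ref{sec:dagger}. The theorem generalizes the factor theorem of Margulis \cite{Mar78}, and it is the main input for the Stuck-Zimmer theorem on stabilizers \cite{SZ,Levit}.

The statement for real groups goes back to Zimmer \cite{Zim82}, whose argument had a gap (see Section 4 of \cite{NZgen}). Three later proofs serve as our points of comparison.

Nevo and Zimmer \cite{NZ99,NZgen} treat real groups. They regard $Y$ as a stationary space, pass to a $P$-invariant measure by Furstenberg's correspondence, and apply their theory of projective factors of stationary actions.

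Levit \cite{Levit} treats all local fields. He decomposes the measure algebra of $Y$ as a direct integral over $X$ and proves that the fibers vary measurably in the Effros Borel structure. He then combines an ergodicity argument on $X\times G$ with Margulis' lemma on contracting measurable sets, which is a form of the Lebesgue density theorem.

Bader and Salomon \cite{BSa} have recently proved a version for real groups in which $L^\infty(X)$ is replaced by a von Neumann algebra with an invariant state. Their proof is based on strongly approximately transitive actions, and on a uniqueness theorem for equivariant completely positive maps into the function algebra of such an action.

The proof below needs none of these tools. Besides the basic structure of parabolic subgroups and standard measure theory, it uses Birkhoff's ergodic theorem and the Stone-Weierstrass theorem.

\subsection{Arbitrary factors of $X\times G/P$}

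The map $Y\to X$ enters only in the last step of the proof. Omitting that step gives, over every local field, the generalized intermediate factor theorem that was proved for real groups in \cite{NZgen}.

\begin{thm}\label{thm:general}
Let $X$ be as in Theorem \ref{thm:ift} and let $X\times G/P\to Y$ be any $G$-map. There is a parabolic $k$-subgroup $\QQ\supset\PP$ such that the projection $X\times G/P\to G/\QQ_k$ factors through $Y$, and such that the conditional expectation $L^\infty(Y)\to L^\infty(G/\QQ_k)$, taken with respect to the push-forward of the product measure, is $G$-equivariant.
\end{thm}

\subsection*{Proof strategy}

Let $\cA$ be the algebra of functions on $X\times G/P$ that come from $Y$. The continuous functions on $G/P$ that lie in $\cA$ form an algebra $C(G/Q)$, and this defines $Q$. The task is to show that every $F\in\cA$ is right $Q$-invariant. Since $F$ may be multiplied by any function of $x\in X$, it is enough to show this for the mean $\E F$ of $F$ over $X$.

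The group $Q$ is generated by $P$ and by parabolic subgroups $P_\alpha$ attached to single simple roots. For each $\alpha$ there is an element $s$ which fixes $P_\alpha/P$ pointwise, attracts almost every point of $G/P$ to a point of $P_\alpha/P$, and is ergodic on $X$. Once $F$ has been smoothed by a convolution, its Birkhoff averages along $s$ converge at $(x,\xi)$ to
\[
\E F\Bigl(\lim_{n\to\infty}s^n\xi\Bigr).
\]
This function lies in $\cA$ and does not depend on $x$, so it is right $Q$-invariant. Hence $\E F$ is constant on $P_\alpha/P$. Varying the convolution kernel gives the required invariance.

The ingredients are not new. Working with one simple root at a time by means of a singular element is Margulis' idea \cite{Mar78}. The closest earlier argument is that of Nevo and Zimmer, who produce projective factors by taking limits of continuous functions along such an element; see \cite{NZ99,NZstr} and the account in \cite[Appendix A]{BZ}. The plan of proving Theorem \ref{thm:general} on the way to Theorem \ref{thm:ift} is also theirs \cite{NZgen}. Functions on which $G$ acts norm continuously are used in this subject by Boutonnet and Houdayer \cite{BH} and, over local fields, by Bader, Boutonnet and Houdayer \cite{BBH}. The intersection $\cA\cap L^\infty(G/P)$ is the boundary algebra of \cite{BSa}. Comparing Birkhoff averages along asymptotic orbits is Hopf's classical device, and the last step is the slice argument familiar from splitting theorems for tensor products \cite{GK}.

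Our contribution is to carry out the averaging on $X\times G/P$ itself, where it comes down to the identity \eqref{eq:key}, and to read off the theorem from the values of the limit at two points. In this way no stationary measure, compact model or disintegration of $Y$ has to be constructed, and the field $k$ plays no role.

\medskip
Section \ref{sec:groups} collects the standard facts that we use. The proof occupies Sections \ref{sec:algebra} and \ref{sec:proof}.

\section{Semisimple groups and their actions}\label{sec:groups}

\subsection{Measurable actions}\label{sub:actions}

By a \emph{$G$-space} we mean a standard Borel space with a Borel action of $G$ and a $\sigma$-finite quasi-invariant measure. A \emph{$G$-map} is an equivariant Borel map which carries the measure class of its source to that of its target. Isomorphisms are understood up to null sets. An ergodic $G$-space is \emph{irreducible} if it is ergodic for each non-central normal subgroup.

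We use Mackey's point realization theorem in the following form \cite[Appendix B]{Zim84}. Suppose that $Z\to Y_1$ and $Z\to Y_2$ are $G$-maps and that $L^\infty(Y_2)\subset L^\infty(Y_1)$ inside $L^\infty(Z)$. Then, up to null sets, the second map is the composition of the first with a $G$-map $Y_1\to Y_2$. This $G$-map is an isomorphism when the two algebras are equal.

We write $dh$ for a right Haar measure on $G$. The space $G/P$ carries a quasi-invariant probability measure, whose null sets are the sets with Haar null preimage in $G$. The invariant measure on $X$ is normalized to have mass one and is denoted by $\eta$.

\subsection{Parabolic subgroups}\label{sub:parabolic}

Choose a maximal $k$-split torus $\bS\subset\PP$ and let $\Delta$ be the set of simple roots determined by $\PP$. For $\theta\subset\Delta$ let $P_\theta$ be the group of $k$-points of the corresponding standard parabolic $k$-subgroup. For $\alpha\in\Delta$ put $P_\alpha=P_{\{\alpha\}}$. Let $L_\alpha$, $V_\alpha$ and $\oV_\alpha$ be the groups of $k$-points of its standard Levi subgroup, of its unipotent radical and of the opposite unipotent radical.

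The following textbook facts are all that we need to know about $G$.

\begin{enumerate}
\item[(P1)] The space $G/P$ is compact. Every subgroup of $G$ containing $P$ is one of the $P_\theta$, and $P_\theta$ is generated by $P$ and the $P_\alpha$ with $\alpha\in\theta$.
\item[(P2)] We have $P_\alpha=L_\alpha V_\alpha$ and $\{e\}\neq V_\alpha\le P$, and $L_\alpha$ normalizes $V_\alpha$ and $\oV_\alpha$. Multiplication is a homeomorphism from $\oV_\alpha\times P_\alpha$ onto an open conull subset $\Omega_\alpha$ of $G$.
\item[(P3)] There is an element $s_\alpha\in P$ commuting with $L_\alpha$ such that, as $n\to+\infty$,
\[
s_\alpha^{n}vs_\alpha^{-n}\to e\quad(v\in\oV_\alpha),
\qquad
s_\alpha^{-n}vs_\alpha^{n}\to e\quad(v\in V_\alpha).
\]
\end{enumerate}

See \cite[I.1.2, I.2, II.3.1 and IV.2.2]{Mar91}. The description of the subgroups containing $P$ holds in any Tits system (\cite[21.15--21.16]{Borel} and \cite[IV.2.5]{Bou}). In (P3) one takes $s_\alpha=\lambda(t)$, where $|t|>1$ and $\lambda$ is a cocharacter of $\bS$ which pairs to zero with $\alpha$ and positively with the other simple roots. The rank assumption is used only to ensure that $\{\alpha\}\ne\Delta$, that is, $V_\alpha\neq\{e\}$.

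Since $P_\alpha=L_\alpha P$, and $s_\alpha\in P$ commutes with $L_\alpha$, we have
\begin{equation}\label{eq:fixed}
s_\alpha\, pP=pP\qquad\text{for all }p\in P_\alpha .
\end{equation}

\subsubsection*{An example}
For $G=\mathrm{SL}_3(k)$ the space $G/P$ consists of the flags $\ell\subset\Pi$ in $k^3$. If $\alpha$ is the first simple root, then $P_\alpha/P$ is the set of flags whose plane is $W=\langle e_1,e_2\rangle$, and we may take $s_\alpha=\mathrm{diag}(t,t,t^{-2})$. Whenever $e_3\notin\Pi$, the flags $s_\alpha^n(\ell\subset\Pi)$ converge to $\ell'\subset W$, where $\ell'$ is the projection of $\ell$ to $W$ along $e_3$.

\subsection{The Mautner phenomenon}

The next lemma is well known. We include its proof.

\begin{lem}\label{lem:mautner}
For every $\alpha\in\Delta$ the element $s=s_\alpha$ acts ergodically on $(X,\eta)$.
\end{lem}

\begin{proof}
The representation of $G$ on $L^2(X,\eta)$ is unitary and strongly continuous. If $w$ is fixed by $s$, then $\|vw-w\|=\|s^nvs^{-n}w-w\|$ for all $v\in G$ and all integers $n$. So by (P3) the vector $w$ is fixed by the closed subgroup $N$ generated by $V_\alpha$ and $\oV_\alpha$. The normalizer of $N$ contains the conull set $\Omega_\alpha=\oV_\alpha L_\alpha V_\alpha$, and therefore equals $G$. Also $N$ is not central, because by (P3) a non-trivial element of $V_\alpha$ does not commute with $s$. By irreducibility $w$ is constant.
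\end{proof}

\section{The algebra of a factor and its parabolic subgroup}\label{sec:algebra}

Put $Z=X\times G/P$ and fix a $G$-map $\pi:Z\to Y$. From now on functions are real-valued, bounded, Borel and \emph{defined at every point}. We write a function on $Z$ as a function $F(x,g)$ on $X\times G$ which is right $P$-invariant in $g$. Functions on $X$, on $G/P$ and on the spaces $X\times G/P_\theta$ are regarded as functions on $Z$.

\begin{defn}
Let $\cA$ be the set of functions on $Z$ that agree almost everywhere with $F'\circ\pi$ for some function $F'$ on $Y$.
\end{defn}

Then $\cA$ is a $G$-invariant algebra containing the constants, and it is closed under almost everywhere limits of uniformly bounded sequences.

\subsection{Means and convolutions}

For a function $F$ on $Z$ and for $\phi\in C_c(G)$ put
\[
\E F(g)=\int_X F(x,g)\,d\eta(x),
\qquad
F_\phi(z)=\int_G\phi(h)F(hz)\,dh .
\]

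\begin{lem}\label{lem:smooth}
These operations have the following properties.
\begin{enumerate}
\item[(a)] If $F\in\cA$ then $F_\phi\in\cA$.
\item[(b)] $\sup_{z\in Z}|F_\phi(uz)-F_\phi(z)|\to0$ as $u\to e$ in $G$. In particular, if $F$ does not depend on $x$ then $F_\phi\in C(G/P)$.
\item[(c)] $\E(F_\phi)=(\E F)_\phi$. In particular, $\E(F_\phi)$ is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
If $F=F'\circ\pi$ almost everywhere, then for each $h$ we have $F(hz)=F'(h\pi(z))$ for almost every $z$. By Fubini's theorem $F_\phi(z)=\int\phi(h)F'(h\pi(z))\,dh$ for almost every $z$, which is (a). Part (b) follows from
\[
|F_\phi(uz)-F_\phi(z)|\le\sup|F|\cdot\int_G|\phi(hu^{-1})-\phi(h)|\,dh .
\]
Part (c) follows from Fubini's theorem and the invariance of $\eta$.
\end{proof}

\subsection{The subgroup $Q$}

\begin{defn}
Let $\cC=\cA\cap C(G/P)$ and
\[
Q=\{q\in G\;:\;c(gq)=c(g)\text{ for all }c\in\cC\text{ and }g\in G\}.
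\]
\end{defn}

This is a closed subgroup containing $P$. By (P1) we have $Q=\QQ_k$ for a parabolic $k$-subgroup $\QQ\supset\PP$.

\begin{lem}\label{lem:Q}
The algebra $\cA$ contains $C(G/Q)$. Conversely, if $\Phi\in\cA$ does not depend on $x$ and $q\in Q$, then $\Phi(gq)=\Phi(g)$ for almost every $g\in G$.
\end{lem}

\begin{proof}
By construction $\cC$ is a uniformly closed, unital, $G$-invariant subalgebra of $C(G/Q)$. Suppose that $c(a)=c(b)$ for all $c\in\cC$. Applying this to the translates $c(ga^{-1}\,\cdot\,)$ gives $c(g)=c(ga^{-1}b)$ for all $c$ and $g$, so $aQ=bQ$. Thus $\cC=C(G/Q)$ by the Stone-Weierstrass theorem.

For the second claim, Lemma \ref{lem:smooth} gives $\Phi_\phi\in\cC$. Hence
\[
\int_G\phi(h)\bigl(\Phi(hq)-\Phi(h)\bigr)\,dh=\Phi_\phi(q)-\Phi_\phi(e)=0
\]
for every $\phi\in C_c(G)$.
\end{proof}

\section{The intermediate factor theorem}\label{sec:proof}

\subsection{The averaging lemma}

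The heart of the proof is that the second claim of Lemma \ref{lem:Q} extends to the mean of an arbitrary element of $\cA$.

\begin{lem}[The averaging lemma]\label{lem:main}
If $F\in\cA$ and $q\in Q$, then $\E F(gq)=\E F(g)$ for almost every $g\in G$.
\end{lem}

\begin{proof}
The elements $q\in G$ that satisfy the conclusion form a group containing $P$. So by (P1) we may assume that $q\in P_\alpha\le Q$ for some $\alpha\in\Delta$. Let $s=s_\alpha$, take any $\phi\in C_c(G)$ and put $H=F_\phi\in\cA$. Define a function $\Phi$ on $G$ by
\[
\Phi(vp)=\E H(p)\qquad(v\in\oV_\alpha,\ p\in P_\alpha)
\]
and by $\Phi=0$ outside $\Omega_\alpha$. It is right $P$-invariant, and it is continuous on $\Omega_\alpha$ by (P2) and Lemma \ref{lem:smooth}(c).

We claim that $\Phi\in\cA$. Fix $v\in\oV_\alpha$ and $p\in P_\alpha$. By \eqref{eq:fixed}, for every $x\in X$,
\begin{equation}\label{eq:key}
s^n\cdot(x,\,vpP)=(s^nvs^{-n})\cdot(s^nv^{-1}x,\,pP).
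\end{equation}
Since $s^nvs^{-n}\to e$, Lemma \ref{lem:smooth}(b) gives
\[
H(s^nx,\,s^nvp)-H(s^nv^{-1}x,\,p)\longrightarrow0 .
\]
Now $s$ is ergodic on $X$ by Lemma \ref{lem:mautner}, and $v$ preserves $\eta$. Birkhoff's theorem for the function $H(\,\cdot\,,p)$ on $X$ therefore shows that
\[
\frac1N\sum_{n=1}^{N}H(s^nx,\,s^nvp)\longrightarrow\E H(p)=\Phi(vp)
\]
for almost every $x$. As $\Omega_\alpha$ is conull, Fubini's theorem implies that the functions $\frac1N\sum_{n=1}^N H\circ s^n$ converge to $\Phi$ almost everywhere on $Z$. They belong to $\cA$ and are uniformly bounded, so the claim follows.

By Lemma \ref{lem:Q} we get $\Phi(gq)=\Phi(g)$ for almost every $g$. Both sides are continuous on the open set $\Omega_\alpha$, because $\Omega_\alpha q=\Omega_\alpha$. So they agree at $g=e$, which says that $\E H(q)=\E H(e)$. By Lemma \ref{lem:smooth}(c) this reads
\[
\int_G\phi(h)\bigl(\E F(hq)-\E F(h)\bigr)\,dh=0 ,
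\]
and $\phi\in C_c(G)$ was arbitrary.
\end{proof}

\subsection{Proofs of the theorems}

We use the following standard observation. Suppose that a function $F$ on $Z$ satisfies
\begin{equation}\label{eq:invariant}
\text{for each }q\in Q,\qquad F(x,gq)=F(x,g)\quad\text{for almost every }(x,g).
\end{equation}
Then $F$ agrees almost everywhere with a function on $X\times G/Q$. Indeed, the function $\esssup_{q\in Q}F(x,gq)$, formed with the Haar measure of $Q$, is right $Q$-invariant. By Fubini's theorem it is Borel and equal to $F$ almost everywhere.

\begin{proof}[Proof of Theorem \ref{thm:ift}]
The projection $Z\to X$ factors through $Y$, so $\cA$ contains all functions on $X$. It also contains $C(G/Q)$, by Lemma \ref{lem:Q}. By the monotone class theorem it contains all functions on $X\times G/Q$.

Conversely, let $F\in\cA$ and $q\in Q$. For every Borel set $B\subset X$ the function $1_B(x)F(x,g)$ lies in $\cA$, and Lemma \ref{lem:main} gives
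\[
\int_B\bigl(F(x,gq)-F(x,g)\bigr)\,d\eta(x)=0\qquad\text{for almost every }g.
\]
Thus $F(x,gq)-F(x,g)$ has integral zero over every Borel rectangle of finite measure in $X\times G$, and so vanishes almost everywhere. This is \eqref{eq:invariant}.

We have shown that $L^\infty(Y)=L^\infty(X\times G/Q)$ inside $L^\infty(Z)$. Point realization gives an isomorphism $Y\cong X\times G/Q$ under which $\pi$ is the natural projection. The map $Y\to X$ is then the projection as well, since its composition with $\pi$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:Q} we have $L^\infty(G/Q)\subset L^\infty(Y)$, so $Z\to G/Q$ factors through $Y$. For $F\in\cA$ the function $\E F$ is the conditional expectation of $F$ on $G/P$. It satisfies \eqref{eq:invariant} by Lemma \ref{lem:main}, so it is also the conditional expectation of $F$ on $G/Q$. Finally, $\E$ commutes with $G$ because $\eta$ is invariant.
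\end{proof}

\section{Subgroups containing $\GG_k^+$ and real Lie groups}\label{sec:dagger}

The arguments above apply to any second countable locally compact group with closed subgroups satisfying (P1)--(P3). We check that this covers the remaining forms of the theorem found in \cite{Levit}.

\subsection{Subgroups containing $\GG_k^+$}

Assume that $\GG$ has no $k$-anisotropic almost $k$-simple factor. Let $G^+=\GG_k^+$ be the subgroup generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. Let $G^\dagger$ be a subgroup with $G^+\le G^\dagger\le G$. Since we only consider actions of locally compact groups, $G^\dagger$ is taken to be closed; in characteristic zero this is automatic. The following statement contains Theorem 7.1 of \cite{Levit}.

\begin{thm}\label{thm:dagger}
Theorems \ref{thm:ift} and \ref{thm:general} remain true when $X$ is an irreducible $G^\dagger$-space with a finite invariant measure, $Y$ is a $G^\dagger$-space, and equivariance is understood with respect to $G^\dagger$.
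\end{thm}

\begin{proof}
Let $V\le G^+$ be the group of $k$-points of the unipotent radical of $\PP$. We use three standard facts. First, $G=G^+P$. Second, $G/G^+$ is a torsion group. For these see \cite[I.1.5 and I.2.3]{Mar91}. Third, $PgP=VgP$ for every $g\in G$, by the Bruhat decomposition \cite[21.15]{Borel}.

For $M\subset G$ write $M^\dagger=M\cap G^\dagger$. The first fact identifies $G^\dagger/P_\theta^\dagger$ with $G/P_\theta$, together with its topology and its measure class. It therefore suffices to verify (P1)--(P3) for $G^\dagger$ and its subgroups $P_\theta^\dagger$, $L_\alpha^\dagger$, $V_\alpha$ and $\oV_\alpha$.

Property (P2) is inherited from $G$. Indeed, $V_\alpha$ and $\oV_\alpha$ lie in $G^\dagger$, and the open set $\Omega_\alpha^\dagger=\oV_\alpha P_\alpha^\dagger$ is conull because it is the preimage in $G^\dagger$ of the conull set $\Omega_\alpha/P$. For (P3), replace $s_\alpha$ by a positive power that lies in $G^+$.

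For (P1), let $P^\dagger\le R\le G^\dagger$. As $V\le R$, the third fact gives $PRP=VRP=RP$, so $RP$ is a group. Hence $RP=P_\theta$ for some $\theta$, and $R=(RP)^\dagger=P_\theta^\dagger$. Finally, given $\theta$, let $R$ be generated by $P^\dagger$ and the $P_\alpha^\dagger$ with $\alpha\in\theta$. The group $RP\le P_\theta$ contains $P_\alpha^\dagger P=P_\alpha$ for all $\alpha\in\theta$. So $RP=P_\theta$ and $R=P_\theta^\dagger$.
\end{proof}

\subsection{Real Lie groups}

A connected semisimple Lie group with trivial center and no compact factors is of the form $\GG_\R^+$ (see \cite[3.1.6]{Zim84} and \cite[I.2.3.1]{Mar91}). If its real rank is at least two, it is covered by Theorem \ref{thm:dagger}. If the center is only assumed to be finite, (P1)--(P3) remain classical facts \cite[Section 1.2]{War}, with $s_\alpha$ the exponential of an element on which $\alpha$ vanishes and the other simple roots are positive. The proof in Sections \ref{sec:algebra} and \ref{sec:proof} then applies as it stands.

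\end{document}
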